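\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\overline{\partial}}

\begin{document}

\title{K\"ahler-Einstein complete intersections which are Chow unstable
for every polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the obstruction of Futaki and Mabuchi to asymptotic Chow
semistability vanishes on all K\"ahler-Einstein Fano complete
intersections of a given multidegree, singular ones included, if and
only if the degrees are equal. For every other multidegree we construct
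factorial terminal K\"ahler-Einstein complete intersections of Picard
number one which are Chow unstable for every very ample line bundle.
Their singular loci have arbitrarily large codimension, and they are
Gromov-Hausdorff limits of asymptotically Chow stable manifolds.
\end{abstract}

\keywords{Chow stability, K\"ahler-Einstein metric, complete
intersection, Futaki invariant}
\maketitle

\section{Introduction}

A basic aim of K\"ahler geometry is to relate canonical metrics to the
stability notions used in constructing moduli spaces. Let $(V,L)$ be a
polarized variety with $L$ very ample. It is \emph{Chow unstable} if the
origin lies in the closure of the $\mathrm{SL}(H^0(V,L))$-orbit of the
Chow form of $V\subset\PP(H^0(V,L)^*)$, and \emph{Chow semistable}
otherwise. It is \emph{Chow stable} if the orbit is closed with finite
stabilizer. The word \emph{asymptotically} refers to all large powers
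of $L$.

\begin{theorem}[Donaldson \cite{Do}]\label{thm:donaldson}
A polarized manifold with discrete automorphism group is asymptotically
Chow stable as soon as its polarization contains a K\"ahler metric of
constant scalar curvature.
\end{theorem}

Continuous automorphisms give an obstruction, found by Mabuchi
\cite{Ma04} and Futaki \cite{Fu}. We use it in the following form, which
makes sense on singular varieties. By a \emph{Fano variety} we mean a
normal complex projective variety $V$ with log terminal singularities
and ample $-K_V$. Let $H$ be an ample line bundle on $V$, and let
$\C^\times$ act on $(V,H)$. Write $N(k)$ for the dimension of
$H^0(V,kH)$ and $w(k)$ for the sum of the weights on it, and put
\begin{equation}\label{eq:mu}
\mu(k):=\frac{w(k)}{kN(k)}=F_0+\frac{F_1}{k}+\frac{F_2}{k^2}+\cdots .
\end{equation}
Changing the lift of the action to $H$ changes only $F_0$. The number
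$F_1$ is the Futaki invariant, up to a constant factor. We say that
\emph{the obstruction vanishes} if $F_p=0$ for all $p\ge1$ and all
actions. This is necessary for asymptotic Chow semistability. On a
manifold the $F_p$ correspond to Futaki's integral invariants
$\mathcal F_{\mathrm{Td}^p}$ (see \cite{Fu,DZ}), and Mabuchi \cite{Ma05}
extended Theorem~\ref{thm:donaldson} to manifolds on which they vanish.

Ono, Sano and Yotsutani \cite{OSY} showed that a K\"ahler-Einstein
metric does not force the obstruction to vanish. Their example is a
toric sevenfold of Picard number five, due to Nill and Paffenholz. It
leaves open how widespread this behaviour is, and in particular the
following.

\begin{problem}\label{prob}
Does the obstruction occur on K\"ahler-Einstein Fano varieties of Picard
number one with mild singularities? Does it occur in the
K\"ahler-Einstein moduli spaces of classical Fano manifolds, such as
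complete intersections?
\end{problem}

Several singular K\"ahler-Einstein varieties are known to be Chow
unstable. Odaka \cite{Od} gave orbifolds with finite automorphism group
which violate Mumford's bound on multiplicities; see also Wang and Xu
\cite{WX}. Lee, Li, Sturm and Wang \cite{LLSW} found a smoothable toric
del Pezzo surface which is Chow unstable at every level. Yotsutani and
Zhou \cite{YZ} found a $2$-Gorenstein toric Fano threefold with
non-vanishing obstruction.

We answer Problem~\ref{prob} for complete intersections. Fix integers
$d_1,\dots,d_c\ge2$, and put $e_j:=d_j-1$ and $e:=e_1+\cdots+e_c$. A
complete intersection of dimension $n$ and of this multidegree has
$-K_V=rH$, where $H$ is the hyperplane class and $r=n+1-e$.

\begin{theorem}\label{thm:main}
Suppose that $d_1,\dots,d_c$ are not all equal. For every $\ell\ge4$
there is a Fano complete intersection $V$ of multidegree
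$(d_1,\dots,d_c)$ and dimension $n=e\ell-1$ with the following
properties.
\begin{enumerate}
\item[(a)] $V$ is factorial and terminal, its singular locus has
codimension at least $\ell$, and its divisor class group is $\Z H$.
\item[(b)] $V$ has a K\"ahler-Einstein metric. In particular it is
K-polystable.
\item[(c)] The obstruction does not vanish on $V$, and $(V,L)$ is Chow
unstable for every very ample line bundle $L$.
\end{enumerate}
For the multidegree $(2,3)$, the $p$-th Hilbert point of $(V,L)$ is also
unstable for every very ample $L$ and every $p\ge2$.
\end{theorem}

The next theorem shows that the hypothesis on the degrees is necessary.
It also shows that the index $r=n-2$ of the examples of multidegree
$(2,3)$ is the largest at which the obstruction can occur on any
K\"ahler-Einstein Fano variety.

\begin{theorem}\label{thm:vanishing}
Let $V$ be a K\"ahler-Einstein Fano variety of dimension $n$ with
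$-K_V=rH$ for an ample line bundle $H$. The obstruction vanishes on
$(V,H)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $V$ is a complete intersection of hypersurfaces of the same
degree, and $H$ is the hyperplane class.
\item[(b)] $r\ge n-1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:moduli}
Each variety $V$ of Theorem~\ref{thm:main} is a Gromov-Hausdorff limit
of smooth K\"ahler-Einstein complete intersections which are
asymptotically Chow stable. Hence there is no $k$ for which the
K\"ahler-Einstein compactification of their moduli space consists of
varieties that are Chow semistable with respect to $kH$.
\end{corollary}

\begin{remark}
Our examples are singular, and we do not decide whether a \emph{smooth}
K\"ahler-Einstein Fano manifold of Picard number one can be
asymptotically Chow unstable. Such a manifold cannot be a complete
intersection, because a smooth Fano complete intersection has finite or
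semisimple automorphism group. On the other hand, the multiplicities of
our examples are at most $d_1\cdots d_c$, which is below Mumford's bound
$(n+1)!$. So the local test used in \cite{Od} does not detect their
instability.
\end{remark}

The variety $V$ is a projective join of hypersurfaces
(Section~\ref{sec:example}). It carries a K\"ahler-Einstein metric
because one ratio, the index divided by the dimension of the cone, is
the same for all factors (Section~\ref{sec:KE}). This step uses two
well-known constructions, the cone metric of Calabi \cite{Ca} and the
product of Ricci-flat cones. The vanishing of the obstruction would
require a relation between the entire Hilbert series of the factors. We
see this by differentiating the Hilbert series, following the method of
\cite{FOS,OSY} (Section~\ref{sec:hilbert}).
Theorem~\ref{thm:vanishing} is proved in Section~\ref{sec:vanishing}.

\section{Joins of Fermat hypersurfaces}\label{sec:example}

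Let $c\ge2$ and $\ell\ge2$. Put
\[
m_j:=e_j\ell,\qquad r_j:=m_j-e_j=e_j(\ell-1).
\]
Let $f_j$ be the Fermat polynomial of degree $d_j$ in a block $x^{(j)}$
of $m_j+1$ variables. It defines a cone $C_j\subset\C^{m_j+1}$ of
dimension $m_j$ and a smooth hypersurface $W_j\subset\PP^{m_j}$ with
$-K_{W_j}=\mathcal O(r_j)$. We define
\begin{equation}\label{eq:V}
V:=\{f_1(x^{(1)})=\cdots=f_c(x^{(c)})=0\}\subset\PP^{n+c},
\qquad n+1=\sum_j m_j=e\ell .
\end{equation}
The cone over $V$ is $C:=C_1\times\cdots\times C_c$, and $-K_V=rH$ with
$r=\sum_j r_j$. The dimensions have been chosen so that
\begin{equation}\label{eq:theta}
\frac{r_1}{m_1}=\cdots=\frac{r_c}{m_c}=\frac{r}{n+1}
=1-\frac1\ell=:\theta .
\end{equation}

Each $C_j$ is singular exactly at its vertex. So the regular locus of
$C$ is $\prod_j(C_j\setminus\{0\})$, and the singular loci of $C$ and
$V$ have codimension $\min_j m_j\ge\ell$. In particular $C$ is normal,
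and its coordinate ring is $R=\bigoplus_k H^0(V,kH)$.

\begin{lemma}\label{lem:sing}
The variety $V$ is canonical. It is terminal if $\ell\ge3$. If
$\ell\ge4$, it is factorial and its divisor class group is $\Z H$.
\end{lemma}

\begin{proof}
Blowing up the vertex resolves $C_j$, with one exceptional divisor, of
discrepancy $r_j-1$. The product of these blow-ups resolves the
Gorenstein variety $C$. Its exceptional divisors have discrepancies
$r_j-1\ge\ell-2$. Since $C\setminus\{0\}$ is a $\C^\times$-bundle over
$V$, the first two assertions follow.

A local complete intersection ring which is regular in codimension
three is factorial \cite[XI, 3.14]{SGA}. For $\ell\ge4$ this applies to
the local ring of $C$ at the origin. Hence the graded ring $R$ is
factorial, and every prime divisor of $V$ is cut out by one homogeneous
polynomial.
\end{proof}

This proves Theorem~\ref{thm:main}~(a). It also shows that for
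$\ell\ge4$ the very ample line bundles on $V$ are exactly the $kH$ with
$k\ge1$.

\section{Construction of the K\"ahler-Einstein metric}\label{sec:KE}

As in \cite{BBEGZ}, a K\"ahler-Einstein metric on a Fano variety is a
closed positive $(1,1)$-current in a positive multiple of $c_1$ which
has continuous local potentials and is a smooth K\"ahler-Einstein metric
on the regular locus. We use two known results.

\begin{theorem}[\cite{Ti,AGP}; see also \cite{Zh}]\label{thm:fermat}
Every Fermat hypersurface which is Fano admits a K\"ahler-Einstein
metric.
\end{theorem}

\begin{theorem}[Berman \cite{Be}]\label{thm:berman}
A K\"ahler-Einstein Fano variety is K-polystable. In particular $F_1=0$
for every $\C^\times$-action, when $H$ is proportional to the
anticanonical class.
\end{theorem}

Let $Y$ be a connected complex manifold of dimension $m-1$, not
necessarily compact. Let $H$ be a line bundle with $-K_Y\simeq sH$ for
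an integer $s>0$. The complement $Y^\times$ of the zero section of
$H^{-1}$ carries a nowhere vanishing holomorphic $m$-form $\Omega$,
homogeneous of degree $s$. Given local coordinates $z$ on $Y$, we can
choose a linear fibre coordinate $t$ such that
$\Omega=t^{s-1}dt\wedge dz$. A Hermitian metric on $H^{-1}$ is a
function $\rho$ on $Y^\times$ of the local form
$\rho=|t|^2\exp\varphi(z)$.

\begin{lemma}\label{lem:cone}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\varphi$ is strictly plurisubharmonic and
$\exp(s\varphi)\det(\varphi_{a\bar b})$ is constant.
\item[(ii)] $u:=\rho^{s/m}$ is strictly plurisubharmonic and
$(\ddbar u)^m$ is a constant multiple of $\Omega\wedge\overline\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha:=s/m$ and $\eta:=dt/t+\partial\varphi$. Then
\[
\ddbar u=\alpha u\,\bigl(\ddbar\varphi
+\alpha\sqrt{-1}\,\eta\wedge\overline\eta\bigr),
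\]
so the two positivity conditions agree. Taking the $m$-th power and
using $u^m=|t|^{2s}\exp(s\varphi)$, we get
\[
(\ddbar u)^m=A\,\exp(s\varphi)\det(\varphi_{a\bar b})\,
\Omega\wedge\overline\Omega ,
\]
where $A\ne0$ depends only on $m$ and $s$.
\end{proof}

Condition (i) implies that $\omega=\ddbar\varphi$ satisfies
$\mathrm{Ric}(\omega)=s\omega$. The converse holds when $Y$ is compact,
since $s\varphi+\log\det(\varphi_{a\bar b})$ is then a global
pluriharmonic function.

\begin{proposition}\label{prop:KE}
For every $\ell\ge2$, the variety \eqref{eq:V} has a K\"ahler-Einstein
metric.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:fermat} there is a Hermitian metric $\rho_j$ on
$W_j^\times=C_j\setminus\{0\}$ which satisfies (i) with $s=r_j$ and
$m=m_j$. Let $\Omega_j$ be the corresponding $m_j$-form. By
Lemma~\ref{lem:cone} and \eqref{eq:theta}, the function $\rho_j^\theta$
satisfies (ii). Extend $\rho_j$ continuously by zero at the vertex, and
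define on $C$
\[
u:=\rho_1^\theta+\cdots+\rho_c^\theta,\qquad \rho:=u^{1/\theta}.
\]
The function $\rho$ is continuous, and it is positive away from the
origin. Because the exponent $\theta$ is the same for all factors, we
have $\rho(tx)=|t|^2\rho(x)$. So $\rho$ is a continuous Hermitian metric
on $H^{-1}$ over the whole of $V$.

Over $Y:=V_{\mathrm{reg}}$ we have
$Y^\times=\prod_j(C_j\setminus\{0\})$. The form
$\Omega:=\Omega_1\wedge\cdots\wedge\Omega_c$ vanishes nowhere and is
homogeneous of degree $r$. The form $\ddbar u$ is the product of the
K\"ahler forms $\ddbar\rho_j^\theta$, so its top power is a constant
multiple of $\Omega\wedge\overline\Omega$. Since $\theta=r/(n+1)$, the
metric $\rho$ satisfies (ii) with $s=r$ and $m=n+1$. Hence it satisfies
(i).

The local potentials $\varphi$ are thus continuous on $V$ and define a
K\"ahler-Einstein metric on $V_{\mathrm{reg}}$. As $V$ is normal, they
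are plurisubharmonic on $V$.
\end{proof}

Together with Theorem~\ref{thm:berman}, this proves
Theorem~\ref{thm:main}~(b).

\section{The derivative of the Hilbert series}\label{sec:hilbert}

We first recall how the function \eqref{eq:mu} detects instability.

\begin{lemma}\label{lem:weight}
Let $V$ be a projectively normal variety with hyperplane class $H$, and
let $\C^\times$ act on $(V,H)$. Let $k\ge1$.
\begin{enumerate}
\item[(a)] If $\mu(k)\ne F_0$, then $(V,kH)$ is Chow unstable.
\item[(b)] If $\mu(k)\ne\mu(pk)$, then the $p$-th Hilbert point of
$(V,kH)$ is unstable.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote the action on $R_k=H^0(V,kH)$ by $\sigma$. Then
$\tau(t):=t^{-w(k)}\sigma(t^{N(k)})$ is a one-parameter subgroup of
$\mathrm{SL}(R_k)$ which preserves the embedded variety. It therefore
fixes the Chow point and all Hilbert points. The map
$\mathrm{Sym}^pR_k\to R_{pk}$ is surjective, and the total weight of
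$\tau$ on its target is
\begin{equation}\label{eq:hilbweight}
N(k)w(pk)-p\,w(k)N(pk)=pk\,N(k)N(pk)\bigl(\mu(pk)-\mu(k)\bigr).
\end{equation}
Up to sign, this is the weight of the $p$-th Hilbert point. By
\cite[Proposition 2.11]{Mu}, the weight of the Chow form is, up to sign,
$(n+1)!$ times the coefficient of $p^{n+1}$ in \eqref{eq:hilbweight}.
This coefficient is a positive multiple of $F_0-\mu(k)$. Finally, an
eigenvector of non-zero weight tends to the origin under $\tau$ or
$\tau^{-1}$.
\end{proof}

Now let $V$ be given by \eqref{eq:V}, with degrees not all equal. Number
the factors so that $e_1<e_2$. Let $\C^\times$ act with weight $e_2$ on
the variables $x^{(1)}$, with weight $-e_1$ on the variables $x^{(2)}$,
and trivially on the others. This action preserves $V$.

\begin{proposition}\label{prop:w}
For this action $w(k)=O(k^{n-1})$, and
\[
w(k)\ \ge\ (e_2-e_1)\binom{k+n-2}{n-1}\ >\ 0\qquad\text{for all }k\ge1 .
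\]
\end{proposition}

\begin{proof}
The Hilbert series of $C_j$ is
\[
h_j(q)=\frac{P_j(q)}{(1-q)^{m_j}},\qquad P_j(q):=1+q+\cdots+q^{e_j}.
\]
The ring $R$ is the tensor product of the coordinate rings of the $C_j$,
so its character is
\[
h_1(t^{e_2}q)\,h_2(t^{-e_1}q)\,h_3(q)\cdots h_c(q).
\]
Differentiating at $t=1$ gives
\[
\sum_k w(k)q^k=h_1\cdots h_c\,
\Bigl(e_2\frac{qh_1'}{h_1}-e_1\frac{qh_2'}{h_2}\Bigr),
\qquad
\frac{qh_j'}{h_j}=\frac{qP_j'}{P_j}+\frac{m_jq}{1-q}.
\]
The terms containing $q/(1-q)$ cancel, because $e_2m_1=e_1m_2$. Hence
\begin{equation}\label{eq:series}
\sum_k w(k)q^k=\frac{G(q)\,P_3(q)\cdots P_c(q)}{(1-q)^{n+1}},
\qquad
G(q):=\sum_{a=0}^{e_1}\sum_{b=0}^{e_2}(e_2a-e_1b)\,q^{a+b}.
\end{equation}

Put $E:=e_1+e_2$ and write $G=\sum_{s=0}^Eg_sq^s$. The substitution
$(a,b)\mapsto(e_1-a,e_2-b)$ shows that $g_{E-s}=-g_s$. Summing over $a$,
we find
\[
g_s=\begin{cases}
(e_2-e_1)\,s(s+1)/2 & (0\le s\le e_1),\\[2pt]
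e_1(e_1+1)(E/2-s) & (e_1\le s\le e_2).
\end{cases}
\]
Thus $g_s\ge0$ for $s\le E/2$ and $g_s\le0$ for $s\ge E/2$, and the sum
of all the $g_s$ is zero. So every partial sum $g_0+\cdots+g_s$ is
non-negative. In other words, $G(q)/(1-q)$ is a polynomial with
non-negative coefficients. Its coefficient of $q$ is $e_2-e_1$.

The series \eqref{eq:series} is therefore of the form $Q(q)/(1-q)^n$,
where $Q$ is a polynomial and $Q(q)-(e_2-e_1)q$ has non-negative
coefficients. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (a) and (b) were proved above. Since $N(k)$ grows like $k^n$,
Proposition~\ref{prop:w} gives
\[
F_0=F_1=0,\qquad F_2>0,\qquad \mu(k)>0\quad(k\ge1).
\]
So the obstruction does not vanish, and by Lemma~\ref{lem:weight}~(a)
the pair $(V,kH)$ is Chow unstable for every $k\ge1$. By
Lemma~\ref{lem:sing} there are no other very ample line bundles. This
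proves (c).

For the multidegree $(2,3)$ we have $G=q-q^2$ and
$P_1P_2=1+2q+2q^2+q^3$. Hence
\begin{align}
w(k)&=\binom{k+n-2}{n-1},\label{eq:w23}\\
N(k)&=\binom{k+n}{n}+2\binom{k+n-1}{n}+2\binom{k+n-2}{n}
+\binom{k+n-3}{n},\notag
\end{align}
and therefore
\[
\frac{n}{\mu(k)}=(k+n)(k+n-1)+2k(2k+n-2)+\frac{k}{k+n-2}\,(k-1)(k-2).
\]
On the integers $k\ge1$ the first two terms are strictly increasing and
the third is non-decreasing. So $\mu(pk)<\mu(k)$ for $p\ge2$, and
Lemma~\ref{lem:weight}~(b) gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moduli}]
Let $V_t$ be defined by the equations $f_j+t\psi_j=0$, where the
$\psi_j$ are general forms of degree $d_j$ in all the variables. Campo,
DeVleming and Duarte Guerreiro \cite{CDD} proved that a general Fano
complete intersection, other than a projective space or a quadric, is
K-stable. So for small $t\ne0$ the variety $V_t$ is smooth and K-stable.
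It then has finite automorphism group and a K\"ahler-Einstein metric
\cite{CDS,Ti15}. By Theorem~\ref{thm:donaldson} it is asymptotically
Chow stable.

By Li, Wang and Xu \cite[Theorem 1.1]{LWX}, if all fibres of a
$\mathbb Q$-Gorenstein smoothing of a Fano variety are K-polystable,
then the central fibre is the Gromov-Hausdorff limit of the
K\"ahler-Einstein metrics on the other fibres. Hence $V_t$ converges to
$V$. The last assertion follows from Theorem~\ref{thm:main}~(c).
\end{proof}

\section{Vanishing of the obstruction}\label{sec:vanishing}

Let $V\subset\PP^{n+c}$ be any Fano complete intersection with all
degrees at least two, and let $\C^\times$ act on $(V,H)$. We may choose
the coordinates and the $c$ equations to be eigenvectors. We allow
rational weights, and shift the lift so that the weights of the
coordinates add up to zero. For each $d$, let $U_d$ be the sum of the
weights of the equations of degree $d$.

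\begin{proposition}\label{prop:ci}
We have $F_p=0$ for all $p\ge1$ if and only if $U_d=0$ for all $d$.
Moreover
\begin{equation}\label{eq:lu}
F_1=\frac1{2(n+1)}\sum_d\Bigl(n+1-\frac rd\Bigr)U_d .
\end{equation}
\end{proposition}

Up to normalization, \eqref{eq:lu} is the formula of Lu \cite{Lu}. We
include its short derivation.

\begin{proof}
Let $h(q)$ be the Hilbert series of $V$. Denote the weights of the
coordinates by $a_i$ and those of the equations by $u_j$. The Koszul
resolution gives the character
$\prod_j(1-t^{u_j}q^{d_j})/\prod_i(1-t^{a_i}q)$. Differentiating at
$t=1$ and using $\sum a_i=0$, we obtain
\begin{equation}\label{eq:general}
\sum_kw(k)q^k=-h(q)\sum_dU_d\,\frac{q^d}{1-q^d}.
\end{equation}

If all $U_d$ vanish, then $w\equiv0$. Conversely, suppose that $F_p=0$
for all $p\ge1$. Then $w(k)=F_0kN(k)$ for large $k$. For $k\ge0$ the
higher cohomology of $kH$ vanishes, so both sides are polynomials in $k$
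and the equality holds for all $k\ge0$. From $w(1)=0$ we get $F_0=0$.
Thus \eqref{eq:general} is zero, and looking at its term of lowest order
shows that all $U_d$ vanish.

To prove \eqref{eq:lu}, put $D:=\deg V$ and $q=\exp(-y)$. As $y\to0$,
\[
h=\frac{D}{y^{n+1}}\Bigl(1+\frac r2y+\cdots\Bigr),\qquad
\frac{q^d}{1-q^d}=\frac1{dy}\Bigl(1-\frac d2y+\cdots\Bigr).
\]
The polar part of $\sum_kk^aq^k$ at $y=0$ is $a!/y^{a+1}$. Hence
\begin{align*}
N(k)&=\frac{Dk^n}{n!}\Bigl(1+\frac{nr}{2k}+\cdots\Bigr),\\
w(k)&=-\frac{Dk^{n+1}}{(n+1)!}\sum_d\frac{U_d}{d}
\Bigl(1+\frac{(n+1)(r-d)}{2k}+\cdots\Bigr).
\end{align*}
Dividing $w(k)$ by $kN(k)$ gives \eqref{eq:lu}.
\end{proof}

So the obstruction imposes one condition for each distinct degree, while
the Futaki invariant imposes only one condition in all.

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Fix a $\C^\times$-action. By Theorem~\ref{thm:berman} we have $F_1=0$.

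(a) If the common degree $d$ is one, then $V$ is a projective space,
which is covered by (b). If $d\ge2$, the sum \eqref{eq:lu} has a single
term, and $n+1-r/d>0$. So $U_d=0$, and Proposition~\ref{prop:ci}
applies.

(b) Shift the lift by a rational number so that the isomorphism
$K_V\simeq-rH$ is equivariant. Extend $N(k)$ and $w(k)$ to all $k\in\Z$
by taking alternating sums over the groups $H^i(V,kH)$. They become
polynomials, of degree $n$ and of degree at most $n+1$ respectively. By
the Kawamata-Viehweg vanishing theorem, their values for $k\ge0$ are
unchanged, and $w(k)=0$ for $-r<k\le0$. Serre duality gives
\[
N(-r-k)=(-1)^nN(k),\qquad w(-r-k)=(-1)^{n+1}w(k).
\]
In particular $w(-r)=0$. With $x:=k+r/2$, these symmetries also give
\[
N=ax^n+O(x^{n-2}),\qquad w=bx^{n+1}+O(x^{n-1})
\]
for some $a>0$ and some $b$. It follows that $F_1=br/(2a)$, so $b=0$.
Thus $w$ has degree at most $n-1$. Since it vanishes at the $r+1\ge n$
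points $0,-1,\dots,-r$, it is identically zero.
\end{proof}

\section{Appendix}

We check the formulas by hand in the smallest case of the construction,
$(d_1,d_2)=(2,3)$ and $\ell=2$. This is the fivefold
\[
V=\{x_0^2+x_1^2+x_2^2=y_0^3+\cdots+y_4^3=0\}\subset\PP^7
\]
with $r=3$. It has canonical singularities, and
Propositions~\ref{prop:KE} and~\ref{prop:w} apply to it. The $x_i$ have
weight $2$ and the $y_i$ have weight $-1$. So the quadric has weight $4$
and the cubic has weight $-3$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$k$ & $N(k)$ & weight on all forms & weight on the ideal & $w(k)$\\
\hline
$1$ & $8$ & $1$ & $0$ & $1$\\
$2$ & $35$ & $9$ & $4$ & $5$\\
$3$ & $111$ & $45$ & $(8\cdot4+1)-3=30$ & $15$\\
\hline
\end{tabular}
\end{center}

The last column agrees with \eqref{eq:w23}. After subtracting $1/8$ from
the weight of each coordinate, we have $U_2=15/4$ and $U_3=-27/8$. Both
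are non-zero, whereas the sum in \eqref{eq:lu} is
\[
\frac92\cdot\frac{15}4-5\cdot\frac{27}8=0,
\]
as the existence of the K\"ahler-Einstein metric requires.

\end{document}
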